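\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.79,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\A{\mathbb A}
\def\P{\mathbb P}\def\L{\mathbb L}\def\U{\mathbb U}\def\Gm{\mathbb G_m}
\def\O{\mathcal O}\def\cM{\mathcal M}\def\cH{\mathcal H}\def\cX{\mathcal X}
\def\G{\Gamma}\def\om{\omega}\def\kk{\mathbf k}\def\fm{\mathfrak m}
\def\an{\mathrm{an}}\def\val{\mathrm{val}}\def\RV{\mathrm{RV}}\def\rv{\mathrm{rv}}
\def\MR{\mathrm M\R}\def\Sk{\mathrm{Sk}}\def\IC{\mathrm{IC}}\def\EU{\mathrm{EU}}
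\def\IMF{\mathrm{IMF}}\def\IMG{\mathrm{IMG}}\def\hA{\widehat A}
\DeclareMathOperator{\gr}{gr}

\title{Motivic integration along the fibers on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the motivic integration of de Fernex and Lau to Berkovich analytifications over every real valued field of residue characteristic zero. Our integrable functions are stable under integration along the fibers of any dominant morphism, and we show that this cannot be achieved in positive residue characteristic. Over a trivially valued field, we answer in the negative the question of whether the integrable motivic functions of de Fernex and Lau are stable under push-forward. We find all morphisms under which they are stable, and describe the smallest stable class containing them.
\end{abstract}

\maketitle

\section{Introduction}

Motivic integration goes back to Kontsevich and to Denef and Loeser \cite{DL99}. Theories allowing parameters were built by Cluckers and Loeser \cite{CL08} and by Hrushovski and Kazhdan \cite{HK06}. In \cite{dFL21}, de Fernex and Lau moved the domain of integration from arcs to valuations. For a variety $X$ over an algebraically closed, trivially valued field $k$ of characteristic zero, they weighted Lebesgue measures on skeleta by classes of strata modulo $\L-1$. This gave a measure on the valuation space $X^\val$, a module $\IMF(X^\val)$ of integrable motivic functions, and a functorial push-forward on a larger module $\IMG(X^\val)$.

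Their work leaves two problems open. Over $k(\!(t)\!)$ they integrate over all rescalings of the valuation at once, and do not obtain a measure directly on a single analytification \cite[Section~7.1]{dFL21}. In particular, the analytic fibers of a morphism carry no measure in their theory. Furthermore, an element of $\IMG(X^\val)$ may carry new data on every resolution of $X$, and they ask whether $\IMF(X^\val)$ is already stable under push-forward \cite[Remark~5.25]{dFL21}. We solve both problems.

\subsubsection*{Measure and integration}

Let $K$ be any field with a real valuation $v$ and residue characteristic zero. Our integrals take values in a ring $\cM(K)$ of twisted varieties over the residue field $\widetilde K$. If the value group is divisible, for instance trivial, this is the ring $(K_0(\mathrm{Var}_{\widetilde K})/(\L-1))\otimes\R$ of \cite{dFL21}. In general it also records monodromy.

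A \emph{motivic function} on $X^\an$ has at each point $x$ a value in $\cM(\cH(x))$. It is a finite sum of terms
\[
x\mapsto\phi\big(v(g_1(x)),\dots,v(g_r(x))\big)\,[Z_x],
\]
where the $g_i$ are rational functions, $\phi$ is any Borel function, and $Z_x$ is a twisted variety depending on the leading terms of the $g_i(x)$. Given a volume form $\om$, we define $\int_{X^\an}f\,|\om|\in\cM(K)$. Our main result, Theorem~\ref{t:main}, shows that if $b\colon X\to Y$ is dominant and $f$ is integrable, then the fiber integrals of $f$ again form an integrable motivic function, and
\[
\int_{X^\an}f\,|\om_X|=\int_{Y^\an}\Big(\int_{X_y^\an}f\,|\om_{X/Y}|\Big)|\om_Y|.
\]
The inner integral is taken over the valued field $\cH(y)$, so arbitrary ground fields are needed even when $K$ is trivially valued.

The hypothesis on $K$ is sharp: the theorem is false in every positive residue characteristic (Proposition~\ref{p:char-p}). We do not decide whether a measure without the Fubini property exists there.

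\subsubsection*{Functoriality}

Over $k$, our integral extends that of de Fernex and Lau, and their push-forward is induced by integration along the fibers. Our integrable functions map onto the smallest class in $\IMG$ that contains $\IMF$ and is stable under push-forward (Theorem~\ref{t:comparison}).

This class is strictly larger than $\IMF$. By Theorem~\ref{t:stability}, push-forward along a dominant morphism $X\to Y$ preserves $\IMF$ if and only if either $\dim Y\le1$, or $k(X)/k(Y)$ is finite and unramified at every divisorial valuation centered on $X$. The simplest counterexample is the map $\A^2\to\A^2$ given by $(x,s)\mapsto(t,s)=(x^2,s)$. Its fibers detect whether $v(t)$ is divisible by two in the value group, and no retraction to a skeleton retains this information.

\subsubsection*{Relation to other work}

In place of weak factorization we use the structure theorems of Hrushovski and Kazhdan. For characteristic functions of bounded semi-algebraic sets, our integral is a specialization of theirs. The ring $\cM(K)$, the decomposition into cells, and the use of Euclidean volumes of polyhedra as invariants all come from \cite[Sections~9 and~10]{HK06}; see also \cite[Section~2]{HL15}, and \cite{SV25} for a generalization of that theory. The new points are the treatment of Borel integrands, the proof that the integral depends only on values at Berkovich points, and the results on push-forward. Evaluation at points was studied for the Cluckers--Loeser theory in \cite{CH22}. Forey and Yin \cite{FY19} proved a fiberwise vanishing criterion for the motivic volume, in which fibers are tested at valuations of all ranks. Lebesgue measures on skeleta also arise as limits of complex volume forms \cite{BJ17}.

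\section{Preliminaries on definable sets}

Except in Section~\ref{ss:char-p}, valued fields have residue characteristic zero. We fix a field $K$ with a possibly trivial valuation $v\colon K^\times\to\R$, and put $|\cdot|=e^{-v}$. Varieties are reduced, separated and of pure dimension. A morphism is \emph{dominant} if every component of the source dominates a component of the target. A \emph{volume form} is a rational form of top degree that is nonzero on every component.

\subsection{Leading terms}

Fix a sufficiently saturated algebraically closed valued field $\U\supset K$ whose value group $\G$ contains $\R$. Let $\O$, $\fm$ and $\kk$ be its valuation ring, maximal ideal and residue field. Put $\RV:=\U^\times/(1+\fm)$, with quotient map $\rv$. The valuation induces $v\colon\RV\to\G$, with kernel $\kk^\times$, and we write $\RV^{>0}:=\{v>0\}$. A small field $K\subset L\subset\U$ is \emph{real} if its value group $\G_L$ lies in $\R$. Every point of an analytification $X^\an$ comes from a point of $X$ over a real field.

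\emph{Definable} means definable with parameters in $K$, unless other parameters are named. Everything in this section applies equally to a base field of higher rank. We use the following standard consequences of quantifier elimination \cite{HK06,Yin10}.
\begin{enumerate}
\item[(Q1)] Off a nowhere dense closed subset of a variety $X$, a definable subset of $X\times\RV^m$ is pulled back from $\RV^{r}\times\RV^m$ along $(\rv(g_1),\dots,\rv(g_r))$, for some rational functions $g_i$. Definable subsets of $X$ and definable maps $X\to\G$ are similarly pulled back from piecewise linear ones along $(v(g_1),\dots,v(g_r))$.
\item[(Q2)] A definable subset of $\RV^N$ is a Boolean combination of inequalities $v(cz^a)\ge0$ and equations $\sum c_az^a=0$, with $a\in\Z^N$ and $c,c_a\in\RV(K)$. An equation asserts that its terms lie in $\kk^\times$ and have sum zero. A definable map to $\G$ is, on the pieces of a finite definable partition, an affine function of $v(z)$ with rational slopes and constant term in $\Q\G_K$.
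\item[(Q3)] An element of $\U$ definable over a field $L$ lies in the henselization $L^h$, and $\RV(L^h)=\RV(L)$.
\end{enumerate}

\subsection{Cells}

A \emph{polyhedron} is a nonempty set $Q\subset\G^N$ given by finitely many affine equations and strict inequalities, with rational slopes and constants in $\Q\G_K$. If $\dim Q=d$, the monomials of constant valuation on $Q$ form a direct summand of $\Z^N$ of rank $N-d$. After a monomial change of coordinates we therefore have $Q=\{\gamma\}\times P$ with $P$ open in $\G^d$. A \emph{cell} with polyhedron $Q$ is a set which in such coordinates has the form
\[
C=V\times v^{-1}(P)\subset\RV^{N-d}\times\RV^d,
\]
where the \emph{base} $V\subset v^{-1}(\gamma)$ is definable and nonempty. We write $\lambda_Q$ for the Lebesgue measure on $Q(\R)$ normalized by the integral vectors parallel to $Q$. A \emph{slice} of $Q$ is the intersection of $Q(\R)$ with a real affine subspace of its affine hull having rational direction. Each slice carries its own Lebesgue measure.

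\begin{lemma}\label{l:cells}
Every definable subset of $\RV^N$ is a finite disjoint union of cells. If $C$ is a cell with polyhedron $Q$, $q$ is a coordinate projection and $s\in q(C)$, then $v$ maps $C\cap q^{-1}(s)$ onto the fiber of $Q$ over $v(s)$.
\end{lemma}

\begin{proof}
Use (Q2), and partition $\G^N$ into polyhedra on which the valuation of every term has constant sign. Over such a polyhedron each inequality is constant, and each equation is either false or involves only monomials of constant valuation. This gives the cells. For the second assertion, write $q(a,z)=a^Az^B$ on $V\times v^{-1}(P)$, with integer matrices $A,B$. If $u\in\G^d$ satisfies $Bu=0$, then $u=v(\zeta)$ for some $\zeta\in(\ker B)\otimes\RV$, and multiplication by $\zeta$ preserves $q$.
\end{proof}

A subset of $\RV^m$ is \emph{residual} if its image in $\G^m$ is finite. A \emph{residual family} over a definable set $S$ is a definable set $Z\subset S\times\RV^m$ with residual fibers. If $S\subset\RV^N$, the lemma shows that the polyhedra of the cells of $Z$ project injectively to $\G^N$.

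\subsection{Presentations}

Let $X$ be a smooth variety of dimension $n$ with a nowhere vanishing regular $n$-form $\om$, and let $A\subset X(\U)$ be definable.

\begin{definition}
A \emph{presentation} of $A$ consists of definable maps $\rho\colon A'\to S\subset\RV^N$ and $\ell\colon S\to\G$, where $A'\subset A$ and $\dim(A\setminus A')<n$, such that some definable map $h\colon A'\to(\U^\times)^n$ has the following properties:
\begin{enumerate}
\item for every $s\in S$, $h$ maps $\rho^{-1}(s)$ bijectively onto the polydisc $\rv^{-1}(s_1,\dots,s_n)$;
\item $v\big(\om/(d\log h_1\wedge\dots\wedge d\log h_n)\big)=\ell\circ\rho$ off a set of dimension less than $n$.
\end{enumerate}
We allow the coordinates of $S$ to be permuted. A presentation $\rho'$ \emph{refines} $\rho$ if $\rho$ factors through $\rho'$.
\end{definition}

We call a pair $(S,\ell)$ a \emph{weighted set}. To \emph{blow up} a definable subset $B\subset S$ is to replace it by $B\times\RV^{>0}$, with weight $\ell(b)+v(z)$. Two weighted sets are \emph{equivalent} if they are related by a chain of blow-ups, their inverses, and definable bijections preserving the weight.

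\begin{theorem}[Hrushovski--Kazhdan]\label{t:HK}
Any finite set of definable maps $A\to\RV$ factors through some presentation of $A$. If the valuation of the base field is nontrivial, the weighted sets of any two presentations of $A$ are equivalent.
\end{theorem}

In the language of \cite{HK06}, a presentation is an isomorphism in $\mu_\G\mathrm{VF}[n]$ with the lift of an object of $\mu_\G\RV[n]$. Our weight is their $\G$-valued form plus $v(s_1)+\dots+v(s_n)$. The first assertion is \cite[Proposition~4.5]{HK06}, whose transformations have Jacobian one. To apply it, embed $A$ piecewise in $\U^n\times\RV^m$ using \'etale coordinates $x$, and put the given maps and $\rv(\om/dx)$ among the last coordinates. The second assertion is \cite[Theorem~8.29]{HK06}: the kernel of the lifting map on Grothendieck \emph{semirings} is the congruence generated by $[1]_1\sim[\RV^{>0}]_1$.

Any two presentations thus have a common refinement. By (Q1), we can also make definable maps $A\to\G$ and definable families of subsets of $\RV^m$ factor through a presentation.

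\section{Motivic measure on leading terms}

In this section we integrate over definable subsets $S\subset\RV^N$.

\subsection{Motivic ring}

For a valued field $L$, let $K_0(\mathrm{RES}_L)$ be the Grothendieck ring of $L$-definable residual sets up to $L$-definable bijection. We set
\[
\cM(L):=\big(K_0(\mathrm{RES}_L)\big/\big([v^{-1}(c)]:c\in\Q\G_L\big)\big)\otimes_\Z\R.
\]
By (Q2), this ring depends only on $\RV(L)$ and the addition of the residue field, so it is unchanged by henselization and completion. If $\G_L$ is divisible, residual sets can be rescaled to constructible sets, and $\cM(L)=\MR_{\widetilde L}$. Here, as in \cite{dFL21}, $\MR_T:=(K_0(\mathrm{Var}_T)/(\L-1))\otimes\R$.

\subsection{Measure}

A real valued function $\psi$ on $S\cap v^{-1}(\R^N)$ is \emph{tropical} if $S$ has a finite partition into cells $C_i$ on which $\psi=\phi_i\circ v$ with $\phi_i$ Borel. By (Q2), such functions are stable under pull-back along definable maps. Let $V_i$ and $Q_i$ be the base and the polyhedron of $C_i$.

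\begin{definition}
We say that $\psi$ is \emph{integrable} if each $\phi_i$ is Lebesgue integrable on every slice of $Q_i$. In that case we put
\[
\int_S\psi:=\sum_i[V_i]\int_{Q_i}\phi_i\,d\lambda_{Q_i}\in\cM(K).
\]
\end{definition}

\begin{lemma}\label{l:invariance}
Integrability and the integral are independent of the partition, and are invariant under definable bijections.
\end{lemma}

\begin{proof}
Two partitions have a common refinement, obtained by subdividing first the polyhedra and then the bases. Neither operation affects integrability, and the second clearly preserves the integral. In the first, pieces of full dimension keep their base. The other pieces are null in $Q_i$, and their bases acquire a factor $v^{-1}(c)$, so they have class zero.

Passing to the graph of a bijection, it remains to consider a coordinate projection $q(a,z)=a^Az^B$ which is injective on a cell $V\times v^{-1}(P)$. Then $z\mapsto z^B$ is injective on $(\kk^\times)^d$. As $\kk$ has characteristic zero, $B$ is a split injection of lattices. In suitable coordinates on the target we thus have $q(a,z)=(q_1(a),q_2(a)z)$. Since $v\circ q_2$ is constant, injectivity of $q$ implies that of $q_1$. So the image is a cell with base $q_1(V)\cong V$, and $P$ is only translated.
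\end{proof}

\subsection{Motivic functions}

Given tropical functions $\psi_j$ on $S$ and residual families $Z_j$ over $S$, the finite sum $\sum_j\psi_j[Z_j]$ assigns to every real field $L$ and every $s\in S(L)$ the value $\sum_j\psi_j(s)[Z_{j,s}]\in\cM(L)$. We call such an assignment a \emph{motivic function} on $S$. The expression is \emph{integrable} if each $\psi_j$ pulls back to an integrable function on $Z_j$. A motivic function is \emph{integrable} if it has an integrable expression.

\begin{theorem}\label{t:values}
If $\sum_j\psi_j[Z_j]$ is an integrable expression of $g$, then $\int_Sg:=\sum_j\int_{Z_j}\psi_j$ depends only on $g$.
\end{theorem}

The proof is given in Section~\ref{ss:proof}. We first draw two consequences.

\begin{proposition}\label{p:RV-Fubini}
Let $q\colon S'\to S$ be definable and let $g$ be integrable on $S'$. Then $g$ is integrable on $S'_s$ for every real $L$ and every $s\in S(L)$. The assignment $s\mapsto\int_{S'_s}g$ is an integrable motivic function on $S$, with integral $\int_{S'}g$.
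\end{proposition}

\begin{proof}
Replacing $S'$ by the families $Z_j$ and using Lemma~\ref{l:invariance}, we may assume that $S'\subset S\times\RV^m$ is a cell with polyhedron $Q$ and that $g=\phi\circ v$. Choose monomial coordinates $(a,z)\in\RV^{m-d}\times\RV^d$ such that the fibers of $Q\to\G^N$ have exactly the directions of $z$. On $Q$, the value $v(a)$ is then determined by $v(s)$, and the monomials of constant valuation do not involve $z$. Forgetting $z$ therefore maps $S'$ onto a cell $W$ with the same base, which is a residual family over $S$. If $\overline Q$ is its polyhedron, then
\[
S'=\{(s,a,z)\mid(s,a)\in W,\ v(s,a,z)\in Q\},\qquad\lambda_Q=(\lambda_{\overline Q}\otimes\lambda_{\R^d})|_Q.
\]
Let $\Phi(w)$ be the integral of $\phi$ over the fiber of $Q$ above $w$. Then $\Phi$ is Borel and $\int_{S'_s}g=\Phi(v(s))[W_s]$. Slices of the fibers and preimages of slices of $\overline Q$ are slices of $Q$. All the assertions now follow from the classical Fubini theorem.
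\end{proof}

\begin{proposition}\label{p:refinement}
Let $q\colon S'\to S$ and $\kappa\colon S'\to\G$ be definable. Suppose that for every nontrivially valued $L\supset K$, real or not, and every $s\in S(L)$, the weighted set $(S'_s,\kappa)$ is equivalent over $L$ to a point of weight zero. If $g$ is an integrable expression on $S$, then so is $(g\circ q)e^{-\kappa}$ on $S'$, and the two integrals agree.
\end{proposition}

\begin{proof}
Replacing $S$ by the $Z_j$, we may assume that $g=\psi$ is tropical. We may also assume that $q$ is a coordinate projection. Consider the following condition on a weighted set, for an integer $M$:
\[
\text{$\kappa\ge0$, and for all $c>0$ in $\G$ the set $v(\{\kappa\le c\})$ is covered by $M$ cubes of side $Mc$.}\tag{$*$}
\]
Up to changing $M$, it is preserved by weight-preserving bijections, since these act on valuations by finitely many affine maps. It is also preserved by blow-ups and their inverses. Indeed, $\kappa\ge0$ on $B$ if and only if $\kappa+v\ge0$ on $B\times\RV^{>0}$, and then
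\[
\{\kappa\le c\}\times v^{-1}(c)\ \subset\ \{\kappa+v\le2c\}\ \subset\ \{\kappa\le2c\}\times v^{-1}((0,2c]).
\]
Hence every fiber of $q$ satisfies $(*)$. The condition is first order, so by compactness one $M$ works for all fibers.

Partition $S'$ into cells on which $\kappa$ is affine in $v$, each mapping into one cell of a partition of $S$ that defines $\psi$. Let $Q'$ be the polyhedron of one of them. By Lemma~\ref{l:cells}, the convex set $\{\kappa\le c\}$ in any fiber of $Q'\to\G^N$ is covered by $M$ cubes of side $Mc$. It therefore has diameter at most $M^2c$. For a fixed slice of $Q'$ with fibers of dimension $d$, the integral of $e^{-\kappa}$ along each fiber is thus at most a constant times $\int_0^\infty c^de^{-c}dc$. As the slice maps onto an open subset of a slice downstairs, $(\psi\circ q)e^{-\kappa}$ is integrable.

Now let $L$ be real and $s\in S(L)$. If $L$ is nontrivially valued, the same estimate shows that $e^{-\kappa}$ is integrable at each step of an equivalence from $S'_s$ to a point. A blow-up does not change its integral, because $\int_0^\infty e^{-u}du=1$. So $\int_{S'_s}e^{-\kappa}=1$. If $L$ is trivially valued, this holds over $L(t)$ with $v(t)=1$, and hence over $L$ by Lemma~\ref{l:beta} below. Proposition~\ref{p:RV-Fubini} gives the equality of the integrals.
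\end{proof}

\subsection{Proof of Theorem~\ref{t:values}}\label{ss:proof}

We will spread a relation between fibers from a generic point of a polyhedron to an open set. Such a point need not be real, for instance when $\G_K=\R$. The next lemma lets us move relations from real points to generic ones.

Let $\gr L$ be the graded residue field of $L$ in the sense of \cite{Tem04}, whose nonzero homogeneous elements form $\RV(L)$. Let $F_L$ be its fraction field. A residual set $Z$ of constant valuation is cut out by homogeneous equations and inequations over $\gr L$. The same conditions define a constructible subset $\beta Z$ of a torus over $F_L$. After rescaling the coordinates by elements of $\RV$, this operation is base change of constructible sets from $\kk$ to $F_\U$. Hence it is well defined and respects products and graphs of bijections. It sends $v^{-1}(c)$ to $\Gm$, so it induces $\beta\colon\cM(L)\to\MR_{F_L}$. For $L=k(\!(t)\!)$ this is essentially the passage from varieties with monodromy to varieties over $\Gm$ used in \cite{GLM06}.

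\begin{lemma}\label{l:beta}
The map $\beta$ is injective for every valued field $L$. If $L$ is trivially valued and $v(t)=1$, then $\cM(L)\to\cM(L(t))$ is injective.
\end{lemma}

\begin{proof}
The second map followed by $\beta$ is $\MR_L\to\MR_{L(t)}$. This is injective, by spreading out a relation and specializing $t$.

For the first assertion, value $F_L$ by lowest degree, so that $\RV(F_L)=\RV(L)$. Both rings commute with filtered unions. We may thus assume that $L=F_L=E(t_1,\dots,t_r)$, where $E$ is trivially valued, $r\ge1$, and the $v(t_i)$ are linearly independent. For a cell $C$ with a finite-to-one definable map $p\colon C\to\RV^n$, put $C^\sharp:=\{(x,s)\mid\rv(x)=p(s)\}$. By \cite[Theorem~10.5]{HK06} and \cite[Sections~2.5 and~2.6]{HL15}, there is a homomorphism $\EU$ from the Grothendieck ring of $L$-definable sets to $\cM(L)$ such that $\EU(C^\sharp)$ is the class of the base of $C$ if its polyhedron is a point, and is zero otherwise. In particular $\EU(\Gm)=0$. We claim that $\EU\circ\beta$ is the identity.

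Every residual set over $L$ is the fiber at $\rv(t)$ of an $E$-definable residual family. Cutting this family into cells and using the independence of the $v(t_i)$, we reduce to
\[
Z=\{(a,\zeta)\in V(\kk)\times\RV^r\mid u(a)\zeta^A=\rv(t)\},
\]
where $\det A\ne0$, $V$ is an affine $E$-variety \'etale over a torus, and $u\colon V\to\Gm^r$ is a morphism. Then $\beta Z=\{u(a)z^A=t\}\subset V\times\Gm^r$. The map $z\mapsto z^A$ is bijective on $(1+\fm)^r$. By Hensel's lemma, the part of $\beta Z$ over $V(\O)$ is therefore in bijection with $Z^\sharp$, and contributes $[Z]$.

By \cite[Proposition~4.5]{HK06} over $E$, the set $V(\U)\setminus V(\O)$ is a finite disjoint union of sets of the form $C^\sharp$. We may include $\rv(u)$, and the leading term of a coordinate of negative valuation, among the coordinates of $C$. Since $E$ is trivially valued, the polyhedron of $C$ then has positive dimension. The part of $\beta Z$ above $C^\sharp$ is $C'^\sharp$, where $C'$ is cut out in $C\times\RV^r$ by $\rv(u)\zeta^A=\rv(t)$. This is a cell whose polyhedron has the same positive dimension, so it contributes zero.
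\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:values}]
Suppose that $\sum\psi_j[Z_j]$ vanishes identically. After cutting the $Z_j$ and $S$ into cells, we may assume that $S=V\times v^{-1}(P)$, that $\psi_j$ is given by a function $\phi_j$ on $P$, and that each $Z_j$ is a cell whose polyhedron projects bijectively onto $P$. Then $\int_{Z_j}\psi_j=\alpha_j\int_P\phi_j\,d\lambda_P$, where $\alpha_j$ is the class of the base of $Z_j$ divided by a lattice index. We show that $\sum\phi_j(w)\alpha_j=0$ for every $w\in P(\R)$. Expanding the numbers $\phi_j(w)$ in a basis over $\Q$, it suffices to prove the following: if $c_j$ are integers such that
\begin{equation}\label{e:relation}
\sum_jc_j[Z_{j,s}]=0\quad\text{in }\cM(L)
\end{equation}
for all real $L$ and all $s\in S(L)$ above $w$, then $\sum c_j\alpha_j=0$.

By saturation, choose $w'\in P$ with coordinates linearly independent modulo $\Q\G_K$. Let $s'=(a,z')\in S$ be any point above $w'$. There is a real field $L_0$ with $a\in V(L_0)$ such that $\RV(L_0)$ is pointwise definable over $K\cup\{a\}$. To construct it, lift the coordinates of $a$ one at a time. If a coordinate satisfies no homogeneous equation over the graded residue field obtained so far, take any lift. Otherwise lift its monic equation of least degree, and take a root with the given leading term. In both cases, every element of the extension is a quotient of polynomials in the lift whose dominant terms do not cancel.

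Let $L'=L_0(x')$ with $\rv(x')=z'$. Let $L=L_0(x)$ carry the Gauss valuation with $v(x)=w$, and put $s=(a,\rv(x))$. The fields $F_L$ and $F_{L'}$ are purely transcendental over $F_{L_0}$, on $\rv(x)$ and on $z'$ respectively. The resulting isomorphism identifies $\beta Z_{j,s}$ with $\beta Z_{j,s'}$, because the cell $Z_j$ is cut out by the same equations and inequations over its whole polyhedron. By Lemma~\ref{l:beta}, \eqref{e:relation} holds for $s'$ in $\cM(L')$.

A positive multiple of this relation is witnessed by a bijection between two disjoint unions. Their terms are copies of the $Z_{j,s'}$, one residual set common to both sides, and residual sets of the form $W\times v^{-1}(c)$. These data are definable over $\RV(L')$, hence over $K\cup\{s'\}$. They therefore extend to residual families over a definable subset $S(s')\subset S$ containing $s'$. The total space of a family $W_s\times v^{-1}(c(s))$ carries the zero measure: over a cell of $W$ on which $c$ is affine, it is a cell whose base has a factor $v^{-1}(c_0)$. Lemma~\ref{l:invariance} now gives
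\[
\sum_jc_j\int_{Z_j|_T}1_B=0
\]
for every definable $T\subset S(s')$ and every bounded Borel set $B\subset P(\R)$.

By compactness, finitely many sets $S(s')$ cover the part of $S$ above $w'$. They then cover $V\times v^{-1}(P')$ for some definable $P'\ni w'$. By the choice of $w'$, the set $P'(\R)$ contains an open cube $B$. Summing over a partition subordinate to the cover, we get $\lambda_P(B)\sum c_j\alpha_j=0$.
\end{proof}

\section{Motivic integration}

Let $X$ be a variety over $K$ with a volume form $\om$. We freely replace $X$ by a dense open set, in particular by one where presentations are defined.

\subsection{Integrability}

A \emph{tropical function} on $X^\an$ is a function $\phi(v(g_1),\dots,v(g_r))$ with $\phi$ Borel and the $g_i$ rational functions. A \emph{motivic function} is an assignment
\[
x\mapsto\sum_j\psi_j(x)[Z_{j,x}]\in\cM(\cH(x)),
\]
where the $\psi_j$ are tropical and the $Z_j$ are residual families over $X$. It need only be defined on $U^\an$ for some dense open $U\subset X$, and two functions with the same values on such a set are identified. By (Q1) and Theorem~\ref{t:HK}, the motivic functions are exactly the functions $g\circ\rho$, where $(\rho,S,\ell)$ is a presentation of $X$ and $g$ is a motivic function on $S$.

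\begin{definition}
A motivic function $f$ is \emph{integrable} with respect to $\om$ if $f=g\circ\rho$ for some presentation such that $ge^{-\ell}$ is integrable on $S$. We then set
\[
\int_{X^\an}f\,|\om|:=\int_Sge^{-\ell}.
\]
\end{definition}

\begin{theorem}\label{t:well-defined}
The integral depends only on $f$ and $\om$. An expression that is integrable in one presentation is integrable in every finer one.
\end{theorem}

\begin{proof}
Let $(\rho',S',\ell')$ refine $(\rho,S,\ell)$ through $q\colon S'\to S$. For $s\in S(L)$, both $\{s\}$ and $S'_s$ present the set $\rho^{-1}(s)$ over $L$. By Theorem~\ref{t:HK}, Proposition~\ref{p:refinement} applies with $\kappa=\ell'-\ell\circ q$. So refinement preserves integrability and the integral.

It remains to compare two functions $g_1,g_2$ on the same $S$ such that $g_1\circ\rho=g_2\circ\rho$ on the domain of $\rho$. If $L$ is real and $s\in S(L)$, the polydisc $\rv^{-1}(s_1,\dots,s_n)$ has an $L$-point. By (Q3), $\rho^{-1}(s)$ has an $L^h$-point. Hence $g_1(s)=g_2(s)$ in $\cM(L^h)=\cM(L)$, and Theorem~\ref{t:values} applies.
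\end{proof}

\subsection{Integration along the fibers}

\begin{theorem}\label{t:main}
Let $K$ be a real valued field of residue characteristic zero. The integral is $\cM(K)$-linear and commutes with real valued extensions of $K$. It is invariant under birational maps and under replacing $(f,\om)$ by $(f/|u|,u\om)$ for a rational function $u$. Moreover:
\begin{enumerate}
\item If $X$ is smooth and $\om$ is regular, every bounded tropical function with compact support is integrable. If $f$ is integrable, then
\[
B\mapsto\int_{X^\an}f\cdot1_B(v(g_1),\dots,v(g_r))\,|\om|
\]
is a countably additive Borel measure on $\R^r$ with values in a finite dimensional subspace of $\cM(K)$.
\item If $X$ is the generic fiber of a smooth model $\cX$ and $\om$ generates its canonical sheaf, then the set of points with center on $\cX$ has measure $[\cX_{\widetilde K}]$. On $\Gm^n$, the integral of a bounded compactly supported function $\phi(v(z))$ against $|dz/z|$ is $\int_{\R^n}\phi$.
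\item Let $b\colon X\to Y$ be dominant, let $\om_X=\om_{X/Y}\wedge b^*\om_Y$ be volume forms, and let $f$ be integrable with respect to $\om_X$. There is a dense open set $U\subset Y$ such that
\[
(b_!f)(y):=\int_{X_y^\an}f\,|\om_{X/Y}|\in\cM(\cH(y))
\]
exists for every $y\in U^\an$. The function $b_!f$ is an integrable motivic function, and
\[
\int_{Y^\an}b_!f\,|\om_Y|=\int_{X^\an}f\,|\om_X|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Linearity follows by taking common refinements, and birational invariance is built into the definition. Cells, slices and presentations are preserved by extension of $K$. A presentation through which $v(u)$ factors serves both $\om$ and $u\om$, with weights differing by $v(u)$. This proves the opening assertions.

For (2), the map $\rv$ presents $\Gm^n$ with weight zero. A smooth model is locally \'etale over a torus, so by Hensel's lemma the reduction map presents $\cX(\O)$ with weight zero.

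For (1), choose a presentation through which the $v(g_i)$ factor. The set function is then a finite sum of classes times images of finite real measures, so it is countably additive. Next, let $x\colon U\to\A^n$ be an \'etale chart and let $c\in\R$. The characteristic function of $\{\min v(x_i)\ge c\}$ is integrable on $\Gm^n$ against $|dx|$, as the presentation $\rv$ shows. By Theorem~\ref{t:HK} in dimension zero and compactness, some definable map $\zeta\colon U\to\RV^m$ is injective on the fibers of $x$. Refine $\rv$ to a presentation $\rho$ through which the family $\zeta(x^{-1}(a))$ factors. Then $(\rho\circ x,\zeta)$ presents $U$, with the same weight, and its polyhedra project injectively to those of $\rho$. So the characteristic function is also integrable on $U$. If $\psi$ is bounded with compact support, then $|\psi\om|$ is dominated by a finite linear combination of such densities. Every real point of a polyhedron of a presentation comes from a point of $X^\an$, so $\psi$ is integrable in a common refinement.

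For (3), let $\rho_0$ be a presentation in which $f$ is integrable. Shrink $X$ and $Y$ so that $b$ is smooth, the forms are regular and nowhere zero, and $\rho_0$ is defined everywhere. For each $y\in Y(\U)$, choose a presentation $(\rho_y,S_y,\ell_y)$ of $(X_y,\om_{X/Y})$ over $K(y)$ which includes $\rho_0$ among its coordinates. Being such a presentation is a first order condition on $y$. By compactness we may assume that these presentations, with their maps $h_y$, form a definable family. Choose a presentation $(\tau,T,\ell_T)$ of $Y$, with map $h_Y$, through which the family $(S_y,\ell_y)$ factors. Put
\[
S:=\{(\tau(y),s)\mid s\in S_y\},\qquad\rho(x):=\big(\tau(b(x)),\rho_{b(x)}(x)\big).
\]
The map $x\mapsto(h_Y(b(x)),h_{b(x)}(x))$ sends each fiber of $\rho$ bijectively onto a product of two polydiscs, and its Jacobian is block triangular. Hence $\rho$ is a presentation of $X$ refining $\rho_0$, with weight $\ell=\ell_T+\ell_y$.

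Write $f=g\circ\rho$. By Theorem~\ref{t:well-defined}, $ge^{-\ell}$ is integrable. Proposition~\ref{p:RV-Fubini}, applied to $S\to T$, shows that its fiber integrals exist and form an integrable function $G$ on $T$ with $\int_TG=\int_Sge^{-\ell}$. The fiber over $\tau(y)$ is $S_y$, so $b_!f=(Ge^{\ell_T})\circ\tau$. This proves (3).
\end{proof}

\begin{remark}
Since $b_!f$ is defined pointwise, the usual formulas follow whenever their terms are defined. Linearity over $\cM(\cH(y))$ gives $b_!(b^*g\cdot f)=g\cdot b_!f$. Compatibility with field extensions shows that $b_!$ commutes with dominant base change. For a dominant morphism $c\colon Y\to Z$, part (3) over the fields $\cH(z)$ gives $(c\circ b)_!=c_!\circ b_!$.
\end{remark}

\begin{example}
Let $K=k(\!(t)\!)$ with $v(t)=\tau>0$, and let $\cX$ be a regular proper model of $X$. Let $\sum D_i$ be a simple normal crossing divisor containing the special fiber, and suppose that $\om$ has divisor $\sum(w_i-1)D_i$ as a section of the relative canonical sheaf. Along a stratum $D_I^\circ$ of the special fiber, write locally $t=u\prod_{i\in I}x_i^{N_i}$. By Hensel's lemma (compare \cite{NP19}), the center and the $z_i=\rv(x_i)$ give a presentation with weight $\sum w_iv(z_i)-\tau$. Its image is defined by $\bar u\prod z_i^{N_i}=\rv(t)$ and $v(z_i)>0$. This is a cell with polyhedron $\Delta_I=\{y\in\G_{>0}^I\mid\sum N_iy_i=\tau\}$, and its base is the cover $\widetilde D_I^\circ$ given by $\bar u\zeta^{\gcd(N_i)}=\rv(t)$. For an integrable function $\phi$ of the $v(x_i)$ we get
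\[
\int_{X^\an}\phi\,|\om|=e^\tau\sum_I[\widetilde D_I^\circ]\int_{\Delta_I}\phi(y)\,e^{-\sum w_iy_i}\,d\lambda_{\Delta_I}.
\]
Thus each of the analytifications considered in \cite[Section~7.1]{dFL21} has its own measure.
\end{example}

\subsection{Positive residue characteristic}\label{ss:char-p}

The definitions of $\cM(K)$ and of motivic functions make sense in any characteristic, and (Q1) remains true.

\begin{proposition}\label{p:char-p}
Let $K$ be algebraically closed and nontrivially real valued, with residue characteristic $p>0$. No integral over $K$ and its real valued extensions has the properties in Theorem~\ref{t:main}.
\end{proposition}

\begin{proof}
Choose $t\in K$ with $|p|<|t|<1$, and consider $y=b(x)=x^p+tx$, with the forms $dy$ and $b^*dy$. On the closed unit disc we have $|b'|=|t|$, and the preimage of a residue disc is a residue disc. By (2), applied to $\A^1$ and to the complement of a section, a residue disc has measure $1$ for the standard form.

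Let $g$ be the push-forward of the characteristic function of the unit disc. By (Q1), the data defining $g$ factor through finitely many functions $\rv(y-a_i)$ with $a_i\in K$. So $g$ is constant on a general residue disc $B$. The fiber over a $K$-point of $B$ consists of $p$ rational points, hence $g=p$ on $B$. Applying (3) to the characteristic function of $b^{-1}(B)$ gives $|t|=p$ in $\cM(K)$. This is false, since the \'etale Euler characteristic shows that $\cM(K)\ne0$.
\end{proof}

\section{Push-forward over trivially valued fields}

In this section $K=k$ is algebraically closed and trivially valued, and varieties are irreducible.

\subsection{Comparison theorem}

We recall the objects of \cite{dFL21}. A simple normal crossing (snc) model $\pi\colon(X_\pi,D)\to X$ is a log resolution factoring through the Nash blow-up, whose boundary $D=\sum D_i$ contains the exceptional locus and has irreducible strata $D_I^\circ$. Its skeleton $\Sk_\pi$ has faces $\Sk_{\pi,I}=\R_{>0}^I$. Let $c_\pi$ be the center map to $X_\pi$ and $r_\pi$ the retraction to $\Sk_\pi$. The Mather log discrepancy $\hA_X$ is linear on each face, with coefficients $1+\val_{D_i}(\mathrm{Jac}_\pi)$. Every rational cone in a face is a finite union of potential faces \cite[proof of Lemma~5.8]{dFL21}. The definitions of \cite[Sections~4 and~5]{dFL21} can therefore be stated as follows.

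The module $\IMF_\pi$ is the sum over $I$ of $\MR_{D_I^\circ}$ tensored with the space of functions $\phi$ on $\Sk_{\pi,I}$ such that $\phi e^{-\hA_X}$ is integrable on every rational cone. Functions vanishing almost everywhere on every such cone are set to zero. In $\IMG_\pi$, functions are replaced by finite signed measures that are absolutely continuous with respect to a finite sum of Lebesgue measures of rational cones. Push-forward acts by the usual push-forward of classes and of measures. One sets
\[
\IMF(X^\val):=\varinjlim_\pi\IMF_\pi,\qquad\IMG(X^\val):=\varprojlim_\pi\IMG_\pi.
\]
The injection $\Lambda\colon\IMF(X^\val)\to\IMG(X^\val)$ replaces $\phi$, at every sufficiently high level, by $\phi e^{-\hA_X}$ times the Lebesgue measure of the face. The integral is the total mass.

Let $X^\beth\subset X^\an$ be the set of points with a center on $X$. On it we use the density
\[
d\mu_X:=\max|dg_1\wedge\dots\wedge dg_n|,
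\]
where the $g_i$ run over generators of the coordinate ring of an affine neighborhood of the center. This is a positive tropical function times $|\om|$. Let $\IC(X)$ be the module of motivic functions supported on $X^\beth$ and integrable for $d\mu_X$. Using the relative density $d\mu_X/d\mu_Y$, Theorem~\ref{t:main} gives $b_!\colon\IC(X)\to\IC(Y)$ for every dominant $b\colon X\to Y$.

\begin{lemma}\label{l:snc}
An snc model $\pi$ determines a presentation $\rho_\pi$ of $X(\O)$ with cells $B\times v^{-1}(\G_{>0}^I)$, where $B$ runs over a partition of $D_I^\circ$. In it, $d\mu_X$ has density $e^{-\hA_X}$. Every presentation is refined by some $\rho_\pi$.
\end{lemma}

\begin{proof}
Near $B$, choose \'etale coordinates $x_1,\dots,x_n$ such that the $x_i$ with $i\in I$ define the $D_i$ and the others are units, and compute with the form $dx$. Put $\rho_\pi=(c_\pi,(\rv(x_i))_{i\in I})$. By Hensel's lemma this is a presentation, with $h=x$. The density is as stated because $d\mu_X=|\mathrm{Jac}_\pi||dx|$. If the divisor of a rational function $g$ is supported on $D$, then $g$ is locally a unit times a monomial, so $\rv(g)$ factors through $\rho_\pi$. The last assertion follows from (Q1) and resolution of singularities.
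\end{proof}

\begin{theorem}\label{t:comparison}
There are linear maps $\Lambda'\colon\IC(X)\to\IMG(X^\val)$, preserving integrals in $\MR_k$, with the following properties.
\begin{enumerate}
\item For every dominant morphism $b$ we have $\Lambda'\circ b_!=b_!\circ\Lambda'$.
\item Every $f\in\IMF(X^\val)$ has a representative $\widetilde f\in\IC(X)$, and $\Lambda'(\widetilde f)=\Lambda(f)$.
\item Every element of $\Lambda'(\IC(Y))$ equals $b_!\Lambda(f)$ for a projection $b\colon Y\times\P^m\to Y$ and a real valued $f\in\IMF((Y\times\P^m)^\val)$.
\end{enumerate}
Consequently, the images of $\Lambda'$ form the smallest class that contains the images of $\Lambda$ and is stable under push-forward.
\end{theorem}

\begin{proof}
Let $f\in\IC(X)$. Take an integrable expression of $f\,d\mu_X$ in a presentation which includes $\rho_\pi$ among its coordinates. Cut the families $Z_j$ into cells $V\times v^{-1}(P)$, each lying over one cell of $\rho_\pi$, on which the integrand is a function $\phi$ on $P$. The coordinates of the center have valuation zero, so $c_\pi$ factors through the constructible set $V$. Also $P$ is a rational cone, on which $r_\pi$ is a rational linear map. We define
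\[
\Lambda'(f)_\pi:=\sum[V\to X_\pi]\otimes(r_\pi)_*(\phi\,\lambda_P)\in\IMG_\pi.
\]
For a scheme point $\xi\in X_\pi$ and a Borel set $B\subset\Sk_\pi$, the same cells, over the trivially valued field $k(\xi)$, give
\begin{equation}\label{e:fiber}
\Lambda'(f)_\pi(B)\big|_\xi=\int_{X_{k(\xi)}^\an}f\cdot1_{\{c_\pi=\xi,\ r_\pi\in B\}}\,d\mu_X\quad\text{in }\MR_{k(\xi)}.
\end{equation}
By spreading out and noetherian induction, a class in $\MR_{X_\pi}$ is determined by its fibers. So $\Lambda'(f)_\pi$ is independent of the choices.

Suppose that $b$ lifts to a morphism of snc models $X_\pi\to Y_\sigma$, and let $\eta\in Y_\sigma$. Centers and retractions commute with this morphism. The fiber at $\eta$ of the push-forward of $\Lambda'(f)_\pi$, evaluated on $B\subset\Sk_\sigma$, is therefore the integral of $f\cdot b^*1_{\{c_\sigma=\eta,\ r_\sigma\in B\}}$. By Theorem~\ref{t:main} over $k(\eta)$ and \eqref{e:fiber}, it equals $\Lambda'(b_!f)_\sigma(B)|_\eta$. Taking $b$ to be the identity shows that $\Lambda'(f)\in\IMG(X^\val)$, and the general case gives (1).

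For (2), consider a term $[V]\otimes\phi$ on the face $\R_{>0}^I$. Partition the face according to the smallest rational subspace containing a point. There are countably many pieces, so $\phi$ has a Borel representative. For a rational subspace $H$, let $N_H$ be the union of the slices parallel to $H$ on which $\phi e^{-\hA_X}$ is not integrable. This set is Borel. It is null in every rational subspace $W$, by Fubini's theorem on $W+H$. Setting $\phi=0$ on $\bigcup_HN_H$ does not change its class, and makes it integrable on all slices. By Lemma~\ref{l:snc}, $\widetilde f(x):=\phi(r_\pi(x))[V_{c_\pi(x)}]$ lies in $\IC(X)$. Computing with $\rho_{\pi'}$ for each $\pi'\ge\pi$ gives $\Lambda'(\widetilde f)=\Lambda(f)$.

For (3), let $g=\sum\psi_j[Z_j]\in\IC(Y)$ be an expression that is integrable in a presentation $\rho$. After adding constant coordinates, the $Z_j$ are disjoint subsets of $Y\times\RV^m$. On $X=Y\times\P^m$, put $A_j=\{(y,z)\mid(y,\rv(z))\in Z_j\}$, and define a tropical function $\psi$ by
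\[
\psi\,d\mu_X=\sum_j1_{A_j}\psi_j\,d\mu_Y\,|dz/z|.
\]
The map $(\rho,\rv(z))$ presents $A_j$. It shows that $\psi$ is integrable and that $b_!\psi=g$. On a high enough snc model, $\psi$ factors through $r_\pi$ and is integrable in $\rho_\pi$, by Lemma~\ref{l:snc} and Theorem~\ref{t:well-defined}. So $\psi$ represents an element of $\IMF(X^\val)$, and (1) concludes the proof.
\end{proof}

\subsection{Stability under push-forward}

We can now answer the question in \cite[Remark~5.25]{dFL21}.

\begin{theorem}\label{t:stability}
Let $b\colon X\to Y$ be a dominant morphism. Then $b_!$ maps $\Lambda(\IMF(X^\val))$ into $\Lambda(\IMF(Y^\val))$ if and only if one of the following holds:
\begin{enumerate}
\item $\dim Y\le1$;
\item $b$ is generically finite, and every divisorial valuation centered on $X$ is unramified over $k(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in\IMF(X^\val)$, so that $b_!\Lambda(f)=\Lambda'(b_!\widetilde f)$.

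Assume (1). The case of a point is trivial, so let $Y$ be a curve. Choose an snc model $\sigma=(Y_\sigma,E)$ such that the data defining $b_!\widetilde f$ factor through $\rho_\sigma$. Over $Y_\sigma\setminus E$ they are constructible families and piecewise constant functions of the center, so they represent an element of $\IMF(Y^\val)$. The part over a point of $E$ is sent by $\Lambda'$ to an absolutely continuous measure on one ray, which is the same at all higher levels. Its density is again an element of $\IMF(Y^\val)$.

Assume (2), and let $f$ be determined on $(X_\pi,D)$. Embed $X_\pi$ as a dense open subset of a variety $\overline X$ proper over $Y$. By flattening \cite{RG71} and resolution, there is an snc model $(Y_\sigma,E)$ whose normalization in $k(X)$ maps to $\overline X$. Let $X'$ be the preimage of $X_\pi$ in this normalization. We take $E$ so large that its preimage $D'\subset X'$ contains the preimage of $D$ and the exceptional locus of $X'\to X_\pi$. The morphism $X'\to Y_\sigma$ is quasi-finite and unramified in codimension one, hence \'etale by purity. Thus $D'$ is an snc divisor. Write $\widetilde f$ as a sum of terms $[V]\otimes\phi$, with $V$ over a component of a stratum of $D'$. The corresponding face is identified with a face of $\Sk_\sigma$. By Hensel's lemma, the fiber of $X'(\O)\to Y_\sigma(\O)$ over $y$ maps bijectively onto the fiber of $X'\to Y_\sigma$ over $c_\sigma(y)$. The push-forward of our term is therefore $[V\to Y_\sigma]\otimes\phi e^{\hA_Y-\hA_X}$, which lies in $\IMF_\sigma$.

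Suppose now that both conditions fail. Then there are divisors $D$ over $X$ and $E$ over $Y$ with $\val_D|_{k(Y)}=m\,\val_E$ and $m\ge2$. This is clear if $b$ is generically finite. Otherwise, at a point where $b$ and $Y$ are smooth, give weight $2$ to a coordinate on $Y$ and weight $1$ to a coordinate along the fiber.

Realize $D$ and $E$ as boundary components of snc models $X_\pi\to Y_\sigma$. Choose a locally closed subvariety $V\subset D^\circ$, generically finite of degree $\delta\ge1$ over $E$, along which $D\to E$ is smooth. Put $f=[V]\otimes1$, and suppose that $b_!\Lambda(f)=\Lambda(g)$. A model determining $g$ is isomorphic to $Y_\sigma$ near the generic point of $E$. On a small neighborhood of that point, the boundary is $E=\{t=0\}$, the map $V\to E$ is finite \'etale, and $g$ is given over $E$ by $\sum_j[V_j]\otimes\phi_j(v(t))$. Since $\dim Y\ge2$, we may also assume that there is a function $s$ such that $C=\{t=s=0\}$ is nonempty and irreducible, with $t,s$ part of a coordinate system along $C$.

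For $a\in\{1,m\}$, let $F_a$ be the monomial divisor with weights $(a,1)$ in $(t,s)$. It is birational to $C\times\Gm$ through $t/s^a$. Take an snc model $\sigma'$ which determines $g$ and has both $F_a$ in its boundary. General points $q\in C(k)$ and $\eta\in k^\times$ define points $\xi_a\in F_a^\circ$. A valuation has center $\xi_a$ exactly when it has center $q$ on $Y_\sigma$ and $\rv(t)=\eta\,\rv(s)^a$. The coordinate on the ray of $F_a$ is $w=v(s)$. With $A_E=\hA_Y(\val_E)$ and $\Phi=\sum_j[V_{j,q}]\phi_j$, we have
\begin{equation}\label{e:one}
\Lambda(g)_{\sigma'}\big|_{\xi_a}=\Phi(aw)\,e^{-(aA_E+1)w}\,dw.
\end{equation}

We compute the same measure by \eqref{e:fiber} and Theorem~\ref{t:main}. At each of the $\delta$ points of $V$ above $q$, choose coordinates $x,s,\dots$ with $D=\{x=0\}$ and $t=ux^m$, where $u$ takes the value $1$. Put $A_D=\hA_X(\val_D)$. The points centered there whose image has center $\xi_a$ are presented by
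\[
\{(z_1,z_2)\in(\RV^{>0})^2\mid z_1^m=\eta z_2^a\},\qquad\text{with density }e^{-A_Dv(z_1)-v(z_2)}.
\]
For $a=m$ this set consists of $m$ copies of $\RV^{>0}$, parameterized by $z_2$. For $a=1$ it is one copy, parameterized by $z_1$, and $w=m\,v(z_1)$. Hence
\begin{equation}\label{e:two}
(b_!\Lambda(f))_{\sigma'}\big|_{\xi_a}=c_a\delta\,e^{-(aA_D/m+1)w}\,dw,\qquad c_1=1/m,\quad c_m=m.
\end{equation}
Comparing \eqref{e:one} and \eqref{e:two} gives $\Phi(\tau)=c_a\delta\,e^{(A_E-A_D/m)\tau}$ for almost every $\tau>0$ and for both values of $a$. Since $m\ge2$, this is impossible, even after taking Euler characteristics.
\end{proof}

\end{document}
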